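\documentclass[seceqn,secthm]{elsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\shf{{\cal F}}
\def\shp{{\cal P}}
\def\sht{{\cal T}}
\def\shm{{\cal M}}
\def\indi{\mathbf{1}}
\def\eps{\epsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{frontmatter}
\title{Approximation via regularization of local time and covariation: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the regularization schemes $\frac1\eps\int_0^t\Xi(X_s,X_{s+\eps})ds$ which converge for every real continuous martingale, and all those which converge for every real continuous semimartingale. This gives the exact class of locally bounded functions $f$ for which the covariation $[f(X),X]$, or the Stratonovich integral of $f(X)$, always exists. The class contains the functions with derivative in $L\log L$ and some functions which are differentiable almost nowhere. It excludes indicators of half-lines and some absolutely continuous functions. In particular, the covariation scheme for the local time may diverge, and Tanaka's scheme is essentially the only one which is valid for all martingales. We then prove It\^o's formula with a covariation term for elliptic It\^o processes, without time reversal, Markov property or Malliavin calculus, under a condition on the volatility whose exponent is optimal.
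\end{abstract}

\begin{keyword}
local time \sep stochastic integration by regularization \sep covariation \sep Stratonovich integral \sep generalized It\^o formula\\
\textit{MSC:} 60G44 \sep 60H05 \sep 60J55 \sep 60J65
\end{keyword}
\end{frontmatter}

\section{Introduction}

In what follows, $X$ is a continuous semimartingale on a filtered space $(\Omega,\shf,(\shf_t),P)$ satisfying the usual conditions. It is real valued unless otherwise stated. The abbreviation (ucp) refers to locally uniform convergence in probability.

\textbf{1.} Let $f$ be a Borel function with primitive $F$. The covariation of $f(X)$ and $X$ is, when it exists,
\begin{equation}\label{cov}
[f(X),X]_t=\lim_{\eps\to0}\textrm{(ucp)}\ \frac1\eps\int_0^t\big(f(X_{s+\eps})-f(X_s)\big)(X_{s+\eps}-X_s)\,ds .
\end{equation}
For $f$ of class $C^1$, It\^o's formula reads
\begin{equation}\label{ito}
F(X_t)=F(X_0)+\int_0^tf(X_s)\,dX_s+\frac12[f(X),X]_t .
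\end{equation}
No derivative of $f$ appears in (\ref{ito}). F\"ollmer, Protter and Shiryaev \cite{FPS} and Russo and Vallois \cite{RV} showed that none is needed if $X$ is a Brownian motion, or remains a semimartingale after time reversal.

When $f=\indi_{]0,\infty[}$, formula (\ref{ito}) states that
$$
J_\eps(t)=\frac1\eps\int_0^t\big(\indi_{\{X_{s+\eps}>0\}}-\indi_{\{X_s>0\}}\big)(X_{s+\eps}-X_s)\,ds
$$
tends to the local time $L^0_t(X)=2\big(X_t^+-X_0^+-\int_0^t\indi_{\{X_s>0\}}dX_s\big)$. B\'erard Bergery and Vallois \cite{BV} proved this for a class of diffusions, again by time reversal. For a general semimartingale, they obtained convergence after integration with respect to the level.

Two questions arise. For which $f$ does (\ref{ito}) hold for all $X$? And which property of $X$ can replace reversibility when $f$ is irregular? We answer the first one completely. For the second one, we give a sufficient condition with an optimal exponent.

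\textbf{2.} We treat all approximation schemes at once. A \emph{kernel} is a locally bounded Borel function $\Xi:\R^2\to\R$ which vanishes on the diagonal and tends to $0$ as $|x-y|\to0$, uniformly on compact sets. The associated scheme is
$$
S^\Xi_\eps(t)=\frac1\eps\int_0^t\Xi(X_s,X_{s+\eps})\,ds .
$$
For a finite positive measure $\mu$, we set
$$
D_\mu(x,y)=\int_{[x\wedge y,\,x\vee y]}|y-z|\,\mu(dz).
$$
A function $R$ is \emph{negligible on a compact interval} $K$ if there are a finite positive measure $\mu$ on $K$ and a non-decreasing function $\eta$, with $\eta(0+)=0$, such that
\begin{equation}\label{negl}
|R(x,y)|\le\eta(|x-y|)\,D_\mu(x,y)\qquad\textrm{for }x,y\in K,\ |x-y|\textrm{ small enough}.
\end{equation}
It is \emph{negligible} if this holds for every $K$. For the Lebesgue measure, (\ref{negl}) is the usual condition $R=o(|x-y|^2)$.

\begin{thm}\label{T1}
For a kernel $\Xi$, the following are equivalent.
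\begin{itemize}
\item[i)] $S^\Xi_\eps(1)$ converges in probability for every bounded continuous martingale.
\item[ii)] $S^\Xi_\eps$ converges (ucp) for every continuous local martingale.
\item[iii)] There are a continuous function $U$, a locally bounded Borel function $h$ which is continuous almost everywhere, and a negligible $R$, such that
\begin{equation}\label{dec}
\Xi(x,y)=U(y)-U(x)+h(x)(y-x)+R(x,y).
\end{equation}
\end{itemize}
Moreover, $S_\eps^\Xi$ converges (ucp) for every continuous semimartingale if and only if iii) holds with $h$ continuous. In both cases, the limit is
$$U(X_t)-U(X_0)+\int_0^th(X_s)\,dX_s .$$
\end{thm}

\textbf{3.} We return to the covariation. Let $R_f$ be twice the error of the trapezoidal rule:
$$
R_f(x,y)=\big(f(x)+f(y)\big)(y-x)-2\big(F(y)-F(x)\big).
$$
The Stratonovich (or symmetric) integral $\int f(X)\circ dX$ is the (ucp) limit of the scheme with kernel $\frac12(f(x)+f(y))(y-x)$.

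\begin{thm}\label{T2}
For a locally bounded Borel function $f$, the following are equivalent.
\begin{itemize}
\item[i)] $[f(X),X]$ exists for every bounded continuous martingale.
\item[ii)] $\int f(X)\circ dX$ exists for every bounded continuous martingale.
\item[iii)] $R_f$ is negligible.
\item[iv)] For every continuous semimartingale, $[f(X),X]$ exists and (\ref{ito}) holds.
\end{itemize}
These properties imply that $f$ is continuous.
\end{thm}

We call such a function \emph{admissible}. Condition iii) is deterministic, and it leads to sharp criteria.

\begin{cor}\label{C1}
\begin{itemize}
\item[i)] If $f$ is locally absolutely continuous and $f'\log^+|f'|$ is locally integrable, then $f$ is admissible.
\item[ii)] Let $k\ge0$ be non-increasing and integrable on $]0,\infty[$. Then $f(x)=\int_0^{x^+}k(z)dz$ is admissible if and only if $\int_0^1k\log^+k<\infty$.
\item[iii)] A continuous $f$ such that $f(x+r)+f(x-r)-2f(x)=o(r)$, locally uniformly in $x$, is admissible.
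\item[iv)] For a bounded sequence $(c_n)$, the function $\sum_{n\ge0}c_n2^{-n}\cos(2^nx)$ is admissible if and only if $c_n\to0$.
\end{itemize}
\end{cor}

By i) and ii), $L\log L$ is the weakest sufficient condition on $f'$ which is invariant under rearrangement. In iv), the choice $c_n=1$ gives a function which is H\"older continuous of every order less than $1$ and is not admissible. The choice $c_n=(n+1)^{-1/2}$ gives an admissible function which is differentiable almost nowhere (see \cite{Z}, Chapter V).

\textbf{4.} For the local time, the natural kernel comes from Tanaka's formula:
$$
\Xi_0(x,y)=2\big(y^+-x^+-\indi_{\{x>0\}}(y-x)\big)=2\big(y^+\indi_{\{x\le0\}}+y^-\indi_{\{x>0\}}\big).
$$

\begin{cor}\label{C2}
\begin{itemize}
\item[i)] There is a bounded continuous martingale for which $J_\eps(1)$ does not converge in probability.
\item[ii)] $S_\eps^\Xi$ tends to $L^0(X)$ for every continuous local martingale if and only if $\Xi(x,y)=\Xi_0(x,y)+h(x)(y-x)+R(x,y)$, where $h$ and $R$ are as in Theorem \ref{T1} iii) and $h=0$ almost everywhere.
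\item[iii)] There is no kernel $\Xi$ such that $S_\eps^\Xi$ tends to $L^0(X)$ for every continuous semimartingale.
\end{itemize}
\end{cor}

\begin{rem}
Up to a boundary term, $\frac12S_\eps^{\Xi_0}$ is the scheme $I^3_\eps$ of \cite{BV}. Theorem 1.2 i) of the arXiv version of that paper states that $I^3_\eps\to\frac12L^0(X)$ for all continuous semimartingales. An additional assumption is needed: if $X=|B|$, with $B$ a Brownian motion, then $I_\eps^3=0$ whereas $L^0(X)=2L^0(B)$. By Lemma \ref{Lsuff} below, the statement holds when the finite variation part $V$ of $X$ satisfies $\int\indi_{\{X_s=0\}}|dV_s|=0$.
\end{rem}

\textbf{5.} We now restrict the process instead of the function. Let
\begin{equation}\label{itoproc}
X_t=X_0+\int_0^tb_v\,dv+\int_0^t\sigma_v\,dB_v
\end{equation}
take its values in $\R^d$. Here $B$ is a $d$-dimensional $(\shf_t)$-Brownian motion, $b$ and $\sigma$ are progressively measurable, and $\sigma$ is a symmetric matrix. We suppose that $|b|\le\Lambda$ and $\Lambda^{-1}I\le\sigma\le\Lambda I$ for some constant $\Lambda\ge1$. For $\gamma\in\,]0,\frac12]$, consider the following bound on the error made in predicting $\sigma$: for every $T$,
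$$
\int_0^TE\big|\sigma_v-E(\sigma_v\,|\,\shf_{(v-r)^+})\big|^2dv\le C_T\,r^{2\gamma},\qquad r>0.\eqno{(H_\gamma)}
$$
For $\alpha\in[0,1[$, let $c^\alpha$ be the set of functions such that $|f(x)-f(y)|=o(|x-y|^\alpha)$ locally uniformly. Thus $c^0$ is the set of continuous functions. When $d>1$, we take $f=\nabla F$, and the products in (\ref{cov}), (\ref{ito}) and $R_f$ are scalar products.

\begin{thm}\label{T3}
Let $X$ satisfy (\ref{itoproc}) and $(H_\gamma)$. Then $[f(X),X]$ exists and (\ref{ito}) holds in each of the following cases:
\begin{itemize}
\item[a)] $F\in C^1(\R^d)$, $f=\nabla F\in c^\alpha$ and $\alpha+2\gamma\ge1$;
\item[b)] $d=1$, $\gamma=\frac12$ and $f\in L^2_{loc}(\R)$.
\end{itemize}
\end{thm}

\begin{rem}\label{Rex}
Under $(H_{1/2})$, formula (\ref{ito}) therefore holds for all $F\in C^1(\R^d)$. This condition is satisfied in the following situations.
\begin{enumerate}
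\item $\sigma_v=\Sigma(v,X_{\cdot\wedge v})$, where $\Sigma$ is measurable in $v$ and uniformly Lipschitz in the path for the supremum norm. Predict $\sigma_v$ by $\Sigma(v,X_{\cdot\wedge(v-r)^+})$.
\item $\sigma$ is a semimartingale of class ${\cal H}^2$, possibly with jumps. Predict $\sigma_v$ by $\sigma_{(v-r)^+}$.
\item The filtration is generated by $B$, $\sigma_v\in\mathbb D^{1,2}$ and $\sup_{u,v\le T}E|D_u\sigma_v|^2<\infty$. Use the Clark--Ocone formula.
\end{enumerate}
Such processes need not be reversible. Let $d=1$ and $\sigma_v=g(X_{v/2})$ with $g$ injective. The bracket of $X$ on $[\frac12,1]$ determines the path on $[\frac14,\frac12]$, so $(X_{1-t})$ is not a semimartingale.
\end{rem}

\begin{thm}\label{T4}
Let $\alpha\in[0,1[$. Let $\omega$ be a positive non-decreasing function such that $\omega(0+)=0$, $\omega(r)/\sqrt r$ is non-increasing, and $\omega(r)r^{(\alpha-1)/2}\to\infty$ as $r\to0$. Then there are $f\in c^\alpha$ and a real martingale $X=\int\sigma\,dB$, with $\sigma$ continuous and positive, $\frac12\le\sigma^2\le\frac32$ and
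$$\|\sigma_t-\sigma_s\|_{L^p(\Omega)}\le C_p\,\omega(|t-s|)\qquad\textrm{for all }p<\infty,$$
such that $[f(X),X]$ does not exist.
\end{thm}

The choice $\omega(r)=r^\gamma$ shows that the condition $\alpha+2\gamma\ge1$ is necessary in Theorem \ref{T3}. The choice $\alpha=0$ shows that the modulus $\sqrt r$ cannot be weakened in the formula for $C^1$ functions, even by a logarithm.

\textbf{6.} Let us compare these statements with earlier work. Bouleau and Yor \cite{BY} extended It\^o's formula to locally bounded $f$, with an integral with respect to $d_xL^x_t$ as the last term. Theorem \ref{T2} tells when this term is a covariation for every $X$. Locally Lipschitz functions of general semimartingales were treated by Lowther \cite{Lo}. Davis, Ob\l\'oj and Siorpaes \cite{DOS} studied the discrete Tanaka scheme along partitions made of stopping times. Ananova and Cont \cite{AC} recently obtained a pathwise form of (\ref{ito}) for $F$ in a subspace of $W^{2,1}$ which depends on the path. We are not aware of an earlier characterization of the admissible functions or of the convergent schemes.

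After \cite{FPS,RV}, formula (\ref{ito}) was proved for elliptic diffusions \cite{BJ}, for multidimensional Brownian motion \cite{FP}, and for non-degenerate Brownian martingales whose integrand has several Malliavin derivatives \cite{MN1,MN2,BR}. These papers mostly use Riemann sums. Some of them allow unbounded coefficients, time-dependent functions, or Sobolev functions in dimension $d>1$, which we do not consider. On the other hand, situations (1) and (2) of Remark \ref{Rex} assume no Malliavin derivative, and (3) assumes only one.

Several of our tools have a history. The limit in Theorem \ref{T1} has the form found by Tanaka \cite{Ta} for continuous additive functionals of Brownian motion. Passing from a martingale inequality to a pointwise one through a value function is Burkholder's method; see \cite{BN}. Our time change is in the spirit of Monroe's counterexample \cite{Mo} on almost sure quadratic variation. The proof of Theorem \ref{T3} combines a freezing of the coefficients, as in \cite{FoP}, with a multiscale conditioning related to stochastic sewing \cite{Le,MP}.

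\textbf{7.} Section \ref{S2} gathers preliminary lemmas. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} and the corollaries in Section \ref{S4}. Sections \ref{S5} and \ref{S6} are devoted to Theorems \ref{T3} and \ref{T4}. Throughout:
\begin{itemize}
\item $T$ is a fixed time horizon and $\eps\in\,]0,1]$;
\item the value of the constant $C$ may change from line to line;
\item $\shm$ is the uncentered Hardy--Littlewood maximal operator.
\end{itemize}

\section{Preliminary lemmas}\label{S2}

\textbf{1.} We first treat the three terms of (\ref{dec}). Point ii) uses the stochastic Fubini theorem in the same way as \cite{BV}.

\begin{lem}\label{Lsuff}
Let $X=X_0+M+V$ be a continuous semimartingale. The following limits hold (ucp).
\begin{itemize}
\item[i)] If $\Xi(x,y)=U(y)-U(x)$ with $U$ continuous, then $S^\Xi_\eps(t)\to U(X_t)-U(X_0)$.
\item[ii)] Let $\Xi(x,y)=h(x)(y-x)$, with $h$ Borel and locally bounded, and let $N$ be the set of discontinuities of $h$. If $\int\indi_N(X_s)(d\langle M\rangle_s+|dV_s|)=0$, then $S^\Xi_\eps(t)\to\int_0^th(X_s)dX_s$.
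\item[iii)] If $R$ is a negligible kernel, then $S^R_\eps\to0$.
\end{itemize}
Points i) and ii) hold in any dimension.
\end{lem}

\textbf{Proof.} In case i), $S_\eps^\Xi(t)=\frac1\eps\int_t^{t+\eps}U(X_s)ds-\frac1\eps\int_0^\eps U(X_s)ds$.

In case ii), we may suppose that $h$ is bounded. By the stochastic Fubini theorem,
\begin{equation}\label{fub}
S_\eps^\Xi(t)=\int_0^t\Big(\frac1\eps\int_{(u-\eps)^+}^uh(X_s)ds\Big)dX_u+\frac1\eps\int_{(t-\eps)^+}^th(X_s)(X_{s+\eps}-X_t)ds .
\end{equation}
The last term tends to $0$ uniformly on $[0,T]$. The first integrand is bounded, and tends to $h(X_u)$ if $u>0$ and $X_u\notin N$. Dominated convergence for stochastic integrals gives ii).

For iii), fix $K$ and take $\mu,\eta$ as in (\ref{negl}). Set $G(x)=\int|x-z|\mu(dz)$ and $g(x)=\int\mathrm{sgn}(x-z)\mu(dz)$, with $\mathrm{sgn}\,0=0$. Then
\begin{eqnarray*}
\Psi(x,y)&:=&G(y)-G(x)-g(x)(y-x)\\
&=&\int\big(|y-z|-\mathrm{sgn}(x-z)(y-z)\big)\mu(dz)\ \ge\ D_\mu(x,y).
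\end{eqnarray*}
Since $g$ is bounded, i) and (\ref{fub}) show that $S^\Psi_\eps(T)$ is bounded in probability. On the event where $X$ stays in $K$ up to time $T+1$, we have for small $\eps$
$$\sup_{t\le T}|S_\eps^R(t)|\le\eta\Big(\sup_{s\le T}|X_{s+\eps}-X_s|\Big)\,S^\Psi_\eps(T).$$
The right-hand side tends to $0$ in probability, and $K$ is arbitrary. \qed

\textbf{2.} We shall use three facts on negligible functions. First, (\ref{negl}) implies that $R(x,y)=o(|x-y|)$ uniformly on $K$. Secondly, (\ref{negl}) is equivalent to the following property:
\begin{equation}\label{negl2}
\begin{array}{l}
\textrm{for each $c>0$, there are $\delta>0$ and a measure $\nu$ with $\nu(K)\le c$,}\\
\textrm{such that $|R(x,y)|\le D_\nu(x,y)$ for $x,y\in K$, $|x-y|\le\delta$.}
\end{array}
\end{equation}
Indeed, take $\nu=\eta(\delta)\mu$ in one direction. In the other one, take $\mu=\sum2^n\nu_n$, where $\nu_n$ corresponds to $c=4^{-n}$. The third fact is a uniqueness statement.

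\begin{lem}\label{Luniq}
If $(g(y)-g(x))(y-x)=R(x,y)+R(y,x)$ with $R$ negligible on $K$, then $g$ is constant on $K$. Consequently, the pair $(U,h)$ in a decomposition (\ref{dec}) on $K$ is unique up to the change $(U(x)+c+\lambda x,\ h-\lambda)$, with $c,\lambda\in\R$.
\end{lem}

\textbf{Proof.} For $x<y$, we have $D_\mu(x,y)+D_\mu(y,x)=(y-x)\mu([x,y])$. Summing along a subdivision of $[a,b]\subset K$ with small mesh $\delta$, we get $|g(b)-g(a)|\le2\eta(\delta)\mu(K)$. Hence $g$ is constant.

Suppose now that $U(y)-U(x)+h(x)(y-x)$ is negligible on $K$. Exchanging $x$ and $y$ and adding shows that $h$ is constant. Then $U(x)+hx$ has zero derivative. \qed

\textbf{3.} The next two lemmas are only needed in Sections \ref{S5} and \ref{S6}. Conditional expectations which depend on parameters are always taken in jointly measurable versions.

\begin{lem}\label{Ldoob}
Let $r>0$ and $s_0+c\ge0$. Suppose that, for $s\in[s_0,T]$, the variable $Z_s$ is $\shf_{s+c+r}$-measurable and $E(Z_s|\shf_{s+c})=0$. Then
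$$E\sup_{s_0\le t\le T}\Big|\int_{s_0}^tZ_s\,ds\Big|^2\le4r\int_{s_0}^TEZ_s^2\,ds .$$
\end{lem}

\textbf{Proof.} Write $\int_{s_0}^tZ_sds=\int_{s_0}^{s_0+r}\sum_{k\ge0:\,v+kr\le t}Z_{v+kr}\,dv$. For each $v$, the $Z_{v+kr}$ are martingale differences. Apply the Cauchy--Schwarz inequality in $v$, then Doob's inequality. \qed

\begin{lem}\label{Locc}
Let $X$ satisfy (\ref{itoproc}) with $d=1$. For every Borel function $g\ge0$ and $0\le\ell\le\eps$,
$$\int_0^TE\Big[\Big(1+\frac{|X_{s+\ell}-X_s|^2}\eps\Big)g(X_{s+\ell})\Big]ds\le C\|g\|_{L^1}.$$
\end{lem}

\textbf{Proof.} Tanaka's formula gives $E\big((L^a_{t+r}-L^a_t)^2|\shf_t\big)\le Cr$ for all $a$ and $r\le T+2$. Since $\sigma\ge\Lambda^{-1}$, the case $\ell=0$ follows from the occupation times formula.

In general, call $Y_s$ the variable under the expectation, and set
$$Z_t=1+\eps^{-1/2}\sup_{v\in[t,t+2\eps]}|X_v-X_t|,\qquad\phi(x)=(1+\eps^{-1/2}|x|)^{-2}.$$
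The increment $L^a_{t+2\eps}-L^a_t$ vanishes unless $Z_t^2\phi(a-X_t)\ge1$. Moreover, $E(Z_t^8|\shf_t)\le C$. Therefore
\begin{eqnarray*}
E\int_t^{t+\eps}Y_s\,ds&\le&C\int g(a)\,E\big[\phi(a-X_t)Z_t^4(L^a_{t+2\eps}-L^a_t)\big]da\\
&\le&C\sqrt\eps\int g(a)\,E\phi(a-X_t)\,da .
\end{eqnarray*}
The case $\ell=0$ gives $\int_0^TE\phi(a-X_t)dt\le C\sqrt\eps$. We conclude with the inequality $\int_0^TY_sds\le\int_0^\eps Y_sds+\frac1\eps\int_0^T\int_t^{t+\eps}Y_s\,ds\,dt$. \qed

\section{Proof of Theorem \ref{T1}}\label{S3}

Lemma \ref{Lsuff} and the occupation times formula show that iii) implies ii), with the stated limit. They also give the convergence for all semimartingales when $h$ is continuous. Clearly ii) implies i).

We now assume i). In points \textbf{1} to \textbf{3}, we show that the Riemann sums of $\Xi$ along a Brownian path depend very little on the choice of a fine partition made of stopping times. In point \textbf{4}, we optimize over these partitions and obtain (\ref{dec}). Points \textbf{5} and \textbf{6} deal with the regularity of $h$.

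Let $W$ be the canonical process on $C(\R_+,\R)$, and $P_x$ the Wiener measure starting from $x$. Fix an integer $n\ge2$, and let $\zeta$ be the exit time from $]-n,n[$. A \emph{partition} is a sequence $\pi=(T_k)$ of stopping times of the canonical filtration, such that $0=T_0\le T_1\le\dots\le\zeta$ and, a.s., $T_k=\zeta$ for large $k$. We set
$$\Sigma_t(\pi)=\sum_k\Xi(W_{T_k\wedge t},W_{T_{k+1}\wedge t}),\qquad\Sigma(\pi)=\Sigma_\zeta(\pi).$$
For $|x|\le n$, let $\shp_\delta(x)$ be the set of partitions such that, $P_x$-a.s., the oscillation of $W$ on each $[T_k,T_{k+1}]$ is at most $2\delta$. It contains the \emph{standard partition}, formed by the successive displacements of size $\delta$. Let
$$\eta_0(\delta)=\sup\{|\Xi(x,y)|:\ |x|,|y|\le n,\ |x-y|\le2\delta\}.$$
Inserting a stopping time in $\pi\in\shp_\delta(x)$ gives an element of $\shp_\delta(x)$, and changes each $\Sigma_t(\pi)$ by at most $3\eta_0(\delta)$.

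\textbf{1. A time change.} We work under $P_0$.

\begin{lem}\label{Ltime}
Let $\tau_1=0$, $\tau_2=\zeta$, $\tau_3,\dots$ be stopping times which are bounded by $\zeta$ and a.s. dense in $[0,\zeta]$. Let $\Pi_m$ be the partition formed by $\tau_1,\dots,\tau_m$. Then $\Sigma(\Pi_m)$ converges in probability.
\end{lem}

\textbf{Proof.} We make the Brownian motion pause at time $\tau_m$ for a duration $\eps_m=2^{-m^2}$. Namely, we set
$$A_u=\sum_{m\ge1}\eps_m\indi_{\{\tau_m\le u\}},\qquad\kappa_t=\zeta\wedge\inf\{u:A_u>t\},\qquad X_t=W_{\kappa_t}.$$
The process $A$ is adapted, right-continuous and strictly increasing on $[0,\zeta]$, and $A_\zeta<1$. Thus the $\kappa_t$ are stopping times of the usual augmentation, $\kappa$ is continuous, and $X$ is a bounded continuous martingale in the time-changed filtration. Moreover, $\kappa_t=u$ whenever $u\le\zeta$ and $A_{u-}\le t\le A_u$, where $A_{0-}=0$.

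Fix $m\ge2$ and set $r_m=\sum_{k>m}\eps_k\le4^{-m}\eps_m$. List $\tau_1,\dots,\tau_m$ in increasing order, with $\tau_k$ repeated $\eps_k/\eps_m$ times. This list has fewer than $1/\eps_m$ terms. Call them $\theta_1\le\theta_2\le\dots$, and set $\theta_0=0$ and $\theta_j=\zeta$ beyond the end of the list. For $j$ in the list, we have $A_{\theta_j-}\le(j-1)\eps_m+r_m$ and $A_{\theta_j}\ge j\eps_m$. Beyond it, $(j-1)\eps_m+r_m\ge A_\zeta$. Hence
$$\kappa_t=\theta_j\qquad\textrm{for }t\in[(j-1)\eps_m+r_m,\ j\eps_m],\quad j\ge1 .$$
Now write
$$S^\Xi_{\eps_m}(1)=\frac1{\eps_m}\int_0^{\eps_m}\sum_{0\le j<1/\eps_m}\Xi\big(X_{v+j\eps_m},X_{v+(j+1)\eps_m}\big)\,dv .$$
For $v\ge r_m$, the sum equals $\Sigma(\Pi_m)$. For $v<r_m$, the term of index $j$ vanishes unless $\theta_j\ne\theta_{j+2}$, and this happens for at most $2m$ indices. Therefore
$$|S^\Xi_{\eps_m}(1)-\Sigma(\Pi_m)|\le3m4^{-m}\sup_{[-n,n]^2}|\Xi| ,$$
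and the lemma follows from i). \qed

\textbf{2. A Cauchy property.} Let $\rho(Y,Z)=E_0(|Y-Z|\wedge1)$. We claim that
\begin{equation}\label{cauchy}
\lim_{\delta\to0}\ \sup_{\pi,\pi'\in\shp_\delta(0)}\rho\big(\Sigma(\pi),\Sigma(\pi')\big)=0 .
\end{equation}
Otherwise, by monotonicity, the supremum exceeds some $4c>0$ for all $\delta$. We then construct a sequence which contradicts Lemma \ref{Ltime}.

Suppose that $\tau_1,\dots,\tau_m$ have been chosen. Take $\delta$ with $3m\eta_0(\delta)\le c/2$. By the triangle inequality, some $\pi=(T_k)\in\shp_\delta(0)$ satisfies $\rho(\Sigma(\pi),\Sigma(\Pi_m))>2c$. Choose $N$ with $P_0(T_N<\zeta)\le c/2$, and append $T_1,\dots,T_N$ to the sequence. On $\{T_N=\zeta\}$, the partition $\Pi_{m+N}$ is obtained from $\pi$ by at most $m$ insertions. Thus $\rho(\Sigma(\Pi_{m+N}),\Sigma(\pi))\le c$, and
$$\rho\big(\Sigma(\Pi_{m+N}),\Sigma(\Pi_m)\big)>c .$$
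Append also $q\wedge\zeta$, where $q$ is the next term in an enumeration of the positive rationals, and repeat. The resulting sequence is dense and $\Sigma(\Pi_m)$ is not Cauchy. This proves (\ref{cauchy}), for every $n$.

\textbf{3. From probabilities to expectations.} We now show that
\begin{equation}\label{edelta}
e(\delta):=\sup_{|x|\le n}\ \sup_{\pi,\pi'\in\shp_\delta(x)}E_x|\Sigma(\pi)-\Sigma(\pi')|\longrightarrow0\qquad\textrm{as }\delta\to0 .
\end{equation}
Let $\Delta_t=\Sigma_t(\pi)-\Sigma_t(\pi')$, and let $\Delta^*$ be the maximum of $|\Delta_t|$ over the points of $\pi\cup\pi'$. For $\lambda>0$, let $p_\delta(\lambda)$ be the supremum of $P_x(\Delta^*>\lambda)$ over $x,\pi,\pi'$ as in (\ref{edelta}). Let $\theta$ be the first point of $\pi\cup\pi'$ at which $|\Delta|>\lambda$, with $\theta=\infty$ if there is none.

\textbf{3.a.} We first check that $p_\delta(\lambda)\to0$ as $\delta\to0$. Consider a Brownian motion which starts from $0$ and is stopped on leaving $]-2n,2n[$. It reaches $x$ with probability at least $\frac23$. Define two partitions of its lifetime as follows. Both are standard until $x$ is reached. They then follow $\pi$ and $\pi'$ respectively, applied to the shifted path, until the time $\theta\wedge\zeta$ of that path. Both are standard afterwards.

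When $x$ is reached, the two sums differ by $\Delta_{\theta\wedge\zeta}$, evaluated on the shifted path. So they differ by more than $\lambda$ with probability at least $\frac23P_x(\Delta^*>\lambda)$. It remains to apply (\ref{cauchy}) with $2n$ in place of $n$.

\textbf{3.b.} We next use the classical iteration of John and Nirenberg. Between two consecutive points of $\pi\cup\pi'$, $\Delta$ changes by at most $4\eta_0(\delta)$. Thus $|\Delta_\theta|\le\lambda+4\eta_0(\delta)$ on $\{\theta<\infty\}$. Insert $\theta$ in the partition which may not contain it, at a cost of $3\eta_0(\delta)$.

Fix the path up to time $\theta$. By Galmarino's test and the strong Markov property, the times $(T_k-\theta)^+$, seen as functions of the shifted path, form a.s. an element of $\shp_\delta(W_\theta)$. The same holds for $\pi'$. Hence
$$p_\delta\big(\lambda+\lambda'+7\eta_0(\delta)\big)\le p_\delta(\lambda)\,p_\delta(\lambda'),\qquad\lambda,\lambda'>0 .$$
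Given $\lambda$, take $\delta$ so small that $p_\delta(\lambda)\le\frac12$ and $7\eta_0(\delta)\le\lambda$. Then $p_\delta((2k-1)\lambda)\le2^{-k}$ for all $k\ge1$, so that $e(\delta)\le3\lambda$. This proves (\ref{edelta}).

\textbf{4. Construction of $U$, $h$ and $R$.} For small $\delta$ and $|x|\le n$, set
$$u^+_\delta(x)=\sup_{\pi\in\shp_\delta(x)}E_x\Sigma(\pi),\qquad u^-_\delta(x)=\inf_{\pi\in\shp_\delta(x)}E_x\Sigma(\pi).$$
The standard partition has on average at most $n^2/\delta^2+1$ steps. By (\ref{edelta}), all these expectations are therefore defined, and $0\le u_\delta^+-u_\delta^-\le e(\delta)$. As $\delta\downarrow0$, $u^+_\delta$ decreases and $u^-_\delta$ increases, uniformly, to a common limit $u$.

\textbf{4.a.} Fix $x\in\,]-n,n[$ and set $\phi(y)=\Xi(x,y)+u_\delta^+(y)-u_\delta^+(x)$. Let $y<x<z$ belong to $[-n,n]\cap[x-\delta,x+\delta]$. Take the hitting time of $\{y,z\}$ as first step, and continue with an almost optimal partition from $y$ or from $z$. This gives $(z-x)\phi(y)+(x-y)\phi(z)\le0$, that is,
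$$\frac{\phi(z)}{z-x}\le\frac{\phi(y)}{y-x}.$$
Choose a number $h_\delta^+(x)$ between the supremum of the left-hand side and the infimum of the right-hand side. Argue in the same way with $u^-_\delta$. We obtain, for $|x|,|y|<n$ and $|x-y|\le\delta$,
\begin{eqnarray}
\Xi(x,y)+u_\delta^+(y)-u^+_\delta(x)&\le&h_\delta^+(x)(y-x),\label{up}\\
\Xi(x,y)+u_\delta^-(y)-u^-_\delta(x)&\ge&h_\delta^-(x)(y-x).\label{low}
\end{eqnarray}

\textbf{4.b.} Subtract (\ref{up}) from (\ref{low}), the latter being written with another parameter $\delta'$. The kernel disappears, and $G=u^-_{\delta'}-u^+_\delta$ satisfies
$$G(y)-G(x)\ge(h^-_{\delta'}-h^+_\delta)(x)\,(y-x),\qquad|x-y|\le\delta\wedge\delta'.$$
So $G$ is convex on every short interval, hence on $]-n,n[$, and $h^-_{\delta'}-h^+_\delta$ is a subgradient of $G$. Since $|G|\le e(\delta\vee\delta')$, we get
$$|h^-_{\delta'}(x)-h^+_\delta(x)|\le\frac{2e(\delta\vee\delta')}{n-|x|}.$$
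Thus $h^+_\delta$ and $h^-_\delta$ converge to a common limit $h$. Letting one parameter tend to $0$, we see that $u-u^+_\delta$ and $u^-_\delta-u$ are convex, with subgradients $h-h^+_\delta$ and $h^-_\delta-h$. Let $\nu^+_\delta$ and $\nu^-_\delta$ be their second derivatives.

\textbf{4.c.} Set $U=-u$ and define $R$ by (\ref{dec}). A convex function $G$ with subgradient $g$ satisfies $G(y)-G(x)-g(x)(y-x)\le D_{G''}(x,y)$. Hence (\ref{up}) and (\ref{low}) give
$$-D_{\nu^-_\delta}(x,y)\le R(x,y)\le D_{\nu^+_\delta}(x,y),\qquad|x-y|\le\delta .$$
The measure $\nu_\delta^++\nu_\delta^-=(u^-_\delta-u^+_\delta)''$ has mass at most $4e(\delta)$ on $K=[-n+1,n-1]$. By (\ref{negl2}), $R$ is negligible on $K$.

Letting $y\to x$ in (\ref{dec}) shows that $U$ is continuous on $K$. Take $y=x+\delta$ for $x\le0$ and $y=x-\delta$ for $x>0$. Since $R=o(|x-y|)$ uniformly, $h$ is the uniform limit on $K$ of the functions $(\Xi(x,y)-U(y)+U(x))/(y-x)$. So $h$ is Borel and bounded on $K$.

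Normalize the pair by $U(0)=h(0)=0$. By Lemma \ref{Luniq}, the pairs obtained for different $n$ are consistent. This gives (\ref{dec}) on $\R^2$.

\textbf{5. The function $h$ is continuous almost everywhere.} By Lemma \ref{Lsuff}, the kernel $h(x)(y-x)$ satisfies i), hence (\ref{cauchy}). From now on, $\Xi$ denotes this kernel.

Let $\overline h_k$ and $\underline h_k$ be equal, on each cell $[j2^{-k},(j+1)2^{-k}[$, to the supremum and the infimum of $h$ on that cell. They converge monotonically to functions $\overline h$ and $\underline h$. Since $h$ is continuous at each non-dyadic point where $\overline h=\underline h$, it suffices to prove this equality almost everywhere.

In the $j$th cell, choose $x_j$ with $h(x_j)\ge\overline h_k(x_j)-2^{-k}$. Let $\pi_k$ consist of $0$, $\zeta$, and the successive times before $\zeta$ at which $W$ visits a point $x_j$ different from the last one visited. The oscillation on each step is at most $3\cdot2^{-k}$. We have $\Sigma(\pi_k)=\int_0^\zeta H^k_tdW_t$, where the $H^k$ are uniformly bounded. The time of the first visit tends to $0$, and after it
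$$|H^k_t-\overline h(W_t)|\le2^{-k}+\sum_{i=-1}^1\big|\overline h_k(W_t+i2^{-k})-\overline h(W_t)\big| .$$
The functions $\overline h_k(\cdot+i2^{-k})$ tend to $\overline h$ in $L^2_{loc}$, and the Green function of $]-n,n[$ is bounded. Hence $\Sigma(\pi_k)\to\int_0^\zeta\overline h(W_t)dW_t$ in $L^2(P_0)$.

The same construction applies to $\underline h$. By (\ref{cauchy}), the two limits coincide, so $E_0\int_0^\zeta(\overline h-\underline h)^2(W_t)dt=0$. The Green function is positive and $n$ is arbitrary. Thus $\overline h=\underline h$ almost everywhere, and iii) is proved.

\textbf{6. The case of semimartingales.} Suppose that the scheme converges for all continuous semimartingales. By Lemma \ref{Lsuff}, so does the scheme of $h(x)(y-x)$. Fix $a\in\R$ and a sign. Since $a\pm|X|$ is a semimartingale when $X$ is a martingale, the kernel
$$\widetilde\Xi(x,y)=h(a\pm|x|)\,(|y|-|x|)$$
satisfies i). It therefore has a decomposition (\ref{dec}), with some function $\widetilde U$. Computing $\widetilde\Xi(x,r)+\widetilde\Xi(x,-r)-2\widetilde\Xi(x,0)$ gives
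$$2r\,h(a\pm x)=\widetilde U(r)+\widetilde U(-r)-2\widetilde U(0)+o(r),\qquad x\in\{0,r\}.$$
By subtraction, $h(a\pm r)\to h(a)$ as $r\downarrow0$. \qed

\section{Proofs of Theorem \ref{T2} and of the corollaries}\label{S4}

\textbf{1. Proof of Theorem \ref{T2}.} The kernel of the covariation is
\begin{equation}\label{covdec}
\Xi_f(x,y)=(f(y)-f(x))(y-x)=2\big(F(y)-F(x)\big)-2f(x)(y-x)+R_f(x,y).
\end{equation}

\textbf{1.a.} Assume iii). To prove that $f$ is continuous at a given point, we may suppose that this point is $0$ and that $f(0)=F(0)=0$. Then $yf(y)-2F(y)=R_f(0,y)=o(|y|)$. So the derivative of $F(y)/y^2$ is $o(y^{-2})$ almost everywhere. Integrating on each side of $0$ gives $F(y)=o(|y|)$, and therefore $f(y)\to0$.

Lemma \ref{Lsuff} and (\ref{covdec}) now give iv) and ii). Clearly iv) implies i).

\textbf{1.b.} Assume i) or ii). The Stratonovich kernel is $\frac12\Xi_f+f(x)(y-x)$. In both cases, Theorem \ref{T1} thus provides a decomposition (\ref{dec}) of $\Xi_f$, with $U$ continuous and $R$ negligible. Exchanging $x$ and $y$ and adding, we get
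$$\big((2f+h)(y)-(2f+h)(x)\big)(y-x)=R(x,y)+R(y,x).$$
By Lemma \ref{Luniq}, $2f+h$ is constant. Adding a linear function to $U$, we may suppose that $h=-2f$. Then
$$(f(x)+f(y))(y-x)=U(y)-U(x)+R(x,y).$$
Let $a<b$ and $\delta=(b-a)/m$. Sum this identity along the points $a+v+i\delta$, $0\le i\le m$, and average over $v\in[0,\delta]$. With $K=[a,b+1]$ and $m$ large, the terms $R$ contribute at most $2\delta\eta(\delta)\mu(K)$. The left-hand side becomes $\int_a^bf+\int_{a+\delta}^{b+\delta}f$. As $m\to\infty$, we obtain $U(b)-U(a)=2\int_a^bf$. Hence $R=R_f$, and iii) holds. \qed

\textbf{2. Proof of Corollary \ref{C1}.}

\textbf{2.a.} In case i), we have $R_f(x,y)=\int_x^y(2z-x-y)f'(z)dz$. On $K$, write $f'=g+k$, where $g$ is continuous with modulus of continuity $\omega_g$, and extend $k$ by $0$ outside $K$. For $x,y\in K$ with $|x-y|\le\delta$,
$$|R_f(x,y)|\le|y-x|^2\Big(\omega_g(\delta)+\inf_{[x\wedge y,x\vee y]}\shm k\Big)\le D_\nu(x,y),$$
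where $\nu(dz)=2(\omega_g(\delta)+\shm k(z))dz$. By the Hardy--Littlewood theorem, $\shm$ is bounded from $L\log L(K)$ to $L^1(K)$. Continuous functions are dense in $L\log L(K)$. So $\nu(K)$ can be made arbitrarily small, and (\ref{negl2}) holds.

\textbf{2.b.} In case ii), sufficiency follows from i). Conversely, let $f$ be admissible and $K=[-1,1]$. Since $f$ is non-decreasing and vanishes on $\R_-$, we have for small $r>0$
$$(r-r^2)f(r^2)\le R_f(-r,r^2)\le D_\mu(-r,r^2)\le r^2\mu(K)+\int_{[-r,0[}|z|\,\mu(dz).$$
Divide by $r^2$ and integrate with respect to $r$ near $0$. By Fubini's theorem, the right-hand side has a finite integral. Hence
$$\int_0^1k(x)\log\frac1x\,dx=\int_0^1\frac{f(x)}x\,dx<\infty .$$
Since $k(x)\le\|k\|_{L^1}/x$, this implies $\int_0^1k\log^+k<\infty$.

\textbf{2.c.} Let $\Delta^2_rf(x)=f(x+r)+f(x-r)-2f(x)$. In case iii),
$$R_f(x-r,x+r)=2r\Delta_r^2f(x)-2\int_0^r\Delta^2_vf(x)\,dv=o(r^2),$$
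so that (\ref{negl}) holds with the Lebesgue measure.

\textbf{2.d.} In case iv), $|\Delta^2_rf|\le\sum|c_n|2^{-n}\min(4,4^nr^2)$. This is $o(r)$ if $c_n\to0$, and iii) applies.

Conversely, (\ref{negl}) and Fubini's theorem give $\int_0^{2\pi}|R_f(x,x+r)|dx=o(r^2)$. For $r=2\pi2^{-n}$, the coefficient of $\cos(2^nx)$ in the Fourier series of $R_f(x,x+r)$ is $2rc_n2^{-n}=r^2c_n/\pi$. Hence $c_n\to0$. \qed

\textbf{3. Proof of Corollary \ref{C2}.} Point \textbf{1.b} only uses convergence in probability at time $1$. If $J_\eps(1)$ converged for every bounded continuous martingale, $\indi_{]0,\infty[}$ would thus be continuous. This proves i).

The condition in ii) is sufficient by Theorem \ref{T1} and Tanaka's formula. Conversely, decompose $\Xi-\Xi_0$ as in (\ref{dec}). Its scheme tends to $0$, so $U(W_t)-U(W_0)=-\int_0^th(W_s)dW_s$ for a Brownian motion with any starting point. By optional stopping at exit times of intervals, $U$ is affine. We may then take $U=0$, and it follows that $h=0$ almost everywhere.

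For a kernel as in iii), point ii), Theorem \ref{T1} and Lemma \ref{Luniq} would show that $h-2\cdot\indi_{]0,\infty[}$ is continuous. This is impossible, since $h=0$ almost everywhere. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

In case a), let $\|f\|=\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\alpha$. In case b), let $\|f\|=\|f\|_{L^2}$ and $\alpha=0$. Everything rests on the following estimate.

\begin{prop}\label{Pest}
If $f=\nabla F$ is continuous with compact support, then
$$E\sup_{t\le T}|S_\eps^{R_f}(t)|\le C\|f\|,$$
where $C$ depends neither on $f$ nor on $\eps$.
\end{prop}

We prove it in points \textbf{1} to \textbf{4}, by replacing $X$ with conditionally Gaussian processes over a dyadic family of time horizons. The theorem is deduced in point \textbf{5}.

\textbf{1. A decomposition.} Let $p_A$ be the centered Gaussian density with covariance $A$. Set $F_\eps=p_{\eps I}*F$ and
$$Q(x,y)=(f(x)+f(y))\cdot(y-x)-2\big(F_\eps(y)-F_\eps(x)\big).$$
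We have $|S^Q_\eps-S_\eps^{R_f}|\le4\|F_\eps-F\|_\infty\le C\|f\|$. So it suffices to estimate $S^Q_\eps$.

For $u\ge0$, define
$$\sigma^u_v=E(\sigma_v|\shf_u),\qquad X^u_t=X_{t\wedge u}+\int_u^{t\vee u}\sigma^u_v\,dB_v .$$
Given $\shf_u$, the process $X^u$ is Gaussian, and $\Lambda^{-1}I\le\sigma^u\le\Lambda I$. For $j\in\Z$, let
$$r_j=2^j\eps,\qquad u_j=u_j(s)=s+\eps-r_j,\qquad\sht_j=\{s\in[0,T]:u_j\ge0\}.$$
We have $\sht_j=[0,T]$ for $j\le0$, and $\sht_j=\emptyset$ if $r_j>T+1$. Set
$$\Theta_j(s)=E\big(Q(X^{u_j}_s,X^{u_j}_{s+\eps})\,\big|\,\shf_{u_j}\big)\quad\textrm{for }s\in\sht_j,$$
and $\Theta_j(s)=0$ otherwise. Since $Q$ is continuous and $O(|x-y|)$, the variables $\Theta_j(s)$ tend to $Q(X_s,X_{s+\eps})$ in $L^1([0,T]\times\Omega)$ as $j\to-\infty$. Thus
\begin{equation}\label{tele}
S^Q_\eps(t)=\frac1\eps\sum_{j\in\Z}\int_0^t\big(\Theta_j(s)-\Theta_{j+1}(s)\big)ds .
\end{equation}
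Let $N_j=\|f\|\,\eps^{(1+\alpha)/2}\,2^{-j^+(3-\alpha)/2}$. We shall prove that
\begin{eqnarray}
\|\Theta_j\|_{L^2(\sht_j\times\Omega)}&\le&CN_j,\label{est1}\\
\big\|E(\Theta_j|\shf_{u_{j+1}})-\Theta_{j+1}\big\|_{L^1(\sht_{j+1}\times\Omega)}&\le&Cr_j^\gamma N_j .\label{est2}
\end{eqnarray}

Let us check that these bounds imply Proposition \ref{Pest}. The set $\sht_j\setminus\sht_{j+1}$ has length at most $r_j$. By (\ref{est1}), its contribution to the $j$th integral in (\ref{tele}) is at most $Cr_j^{1/2}N_j$, in the norm $E\sup_t|\cdot|$. On $\sht_{j+1}$, Lemma \ref{Ldoob} gives the same bound for $\Theta_j-E(\Theta_j|\shf_{u_{j+1}})$, because $u_j-u_{j+1}=r_j$. The remaining part is controlled by (\ref{est2}). Only the indices with $r_j\le T+1$ occur, and for them $r_j^{1/2}\le Cr_j^\gamma$. Hence
$$E\sup_{t\le T}|S^Q_\eps(t)|\le\frac C\eps\sum_jr_j^\gamma N_j\le C\|f\|\,\eps^{(\alpha+2\gamma-1)/2}\sum_{j\in\Z}2^{j\gamma-j^+(3-\alpha)/2}\le C\|f\| .$$

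\textbf{2. A formula for $\Theta_j$.} Fix $j$ and write $r=r_j$, $u=u_j$, $u'=u_{j+1}$. Let
$$m=X_u,\qquad A=\int_u^{s+\eps}(\sigma^u_v)^2dv .$$
We put $\Theta_j$ in the form
\begin{equation}\label{repr}
\Theta_j(s)=\int w(y)\cdot k(m-y)\,dy .
\end{equation}

If $j<0$, then $s\le u'<u$. We take $w(y)=Q(X_s,y)$ and $k=p_A$.

If $j\ge0$, then $u\le s$. Let $A'=\int_s^{s+\eps}(\sigma_v^u)^2dv$. Given $\shf_u$, the variables $X^u_s$ and $X^u_{s+\eps}-X^u_s$ are independent, with laws ${\cal N}(m,A-A')$ and ${\cal N}(0,A')$. The term containing $f(X_s^u)$ has mean zero. We use Gaussian integration by parts for the term containing $f(X^u_{s+\eps})$, and the heat equation for the increment of $F_\eps$. This gives
$$\Theta_j(s)=\int f(y)\cdot A'\int_0^1\nabla\big(p_A-p_{A+\eps I-\theta A'}\big)(m-y)\,d\theta\,dy .$$
A constant vector $c$ may be subtracted from $f$, since gradients have integral zero. Using the heat equation once more, we obtain (\ref{repr}) with $w=\eps^2r^{-3/2}(f-c)$ and
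$$k=-\frac{r^{3/2}}2\,\frac{A'}\eps\int_0^1\!\!\int_0^1\nabla\,\mathrm{tr}\Big[\Big(I-\theta\frac{A'}\eps\Big)\nabla^2p_{A+\lambda(\eps I-\theta A')}\Big]d\lambda\,d\theta .$$

In both cases, all the covariances which appear in $k$ lie between $\Lambda^{-2}rI$ and $2\Lambda^2rI$. By scaling, $k(m-y)$ and its first derivatives with respect to $m/\sqrt r$, $A/r$ and $A'/\eps$ are bounded by $Cp_{3\Lambda^2rI}(m-y)$. In particular, $|k|\le Cq$, where $q=p_{4\Lambda^2rI}$.

\textbf{3. Comparison of two consecutive horizons.} For $s\in\sht_{j+1}$, let
$$\widetilde\Theta(s)=E\big(Q(X_s^{u'},X^{u'}_{s+\eps})\,\big|\,\shf_u\big),\qquad\textrm{so that}\quad\Theta_{j+1}=E(\widetilde\Theta|\shf_{u'}).$$
This variable is given by (\ref{repr}) with the same $w$. The point $m$ is replaced by $\widetilde m=X^{u'}_u$, and $A,A'$ are replaced by the matrices $\widetilde A,\widetilde A'$ built from $\sigma^{u'}$. Set
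$$\Gamma=\frac{|m-\widetilde m|}{\sqrt r}+\frac{|A-\widetilde A|}r+\frac{|A'-\widetilde A'|}\eps,$$
the last term being omitted if $j<0$. When $\Gamma\le1$, we differentiate along the segment joining the two sets of parameters; the bounds on the covariances hold all along it. When $\Gamma>1$, we use $|k|\le Cq$. With the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{pt}
\begin{array}{l}
\Theta_j^2\le C\,(q*|w|^2)(m),\\[3pt]
|\Theta_j-\widetilde\Theta|\le C\,\Gamma\,\big[(q*|w|^2)(m)+(q*|w|^2)(\widetilde m)\big]^{1/2}.
\end{array}
\end{equation}

Let $\psi(v)=E|\sigma_v-E(\sigma_v|\shf_{(v-2r)^+})|^2$, with the Hilbert--Schmidt norm. For $v\in[u',s+\eps]$, we have $(v-2r)^+\le u'$. So $E|\sigma_v-\sigma_v^{u'}|^2$ and $E|\sigma^u_v-\sigma_v^{u'}|^2$ are at most $\psi(v)$. Since $m-\widetilde m=\int_{u'}^ub_vdv+\int_{u'}^u(\sigma_v-\sigma^{u'}_v)dB_v$, it follows that
$$E\Gamma^2\le C\Big(r+\frac1r\int_{u'}^{s+\eps}\psi(v)dv+\frac1\eps\int_s^{s+\eps}\psi(v)dv\Big).$$
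By $(H_\gamma)$, $\int_{\sht_{j+1}}E\Gamma^2ds\le Cr^{2\gamma}$. In view of (\ref{pt}), the bounds (\ref{est1}) and (\ref{est2}) now follow from
\begin{equation}\label{size}
\int_{\sht_j}E(q*|w|^2)(m)\,ds+\int_{\sht_{j+1}}E(q*|w|^2)(\widetilde m)\,ds\le CN_j^2 .
\end{equation}

\textbf{4. Proof of (\ref{size}).}

\textbf{4.a.} Consider case a). If $j<0$, then $|w(y)|\le C\|f\|(|y-X_s|+\sqrt\eps)^{1+\alpha}$, because $Q$ is unchanged when a linear function is added to $F$. Moreover, $m-X_s$ and $\widetilde m-X_s$ are $O(\sqrt\eps)$ in $L^4(\Omega)$.

If $j\ge0$, we take $c=f(m)$. Then $|w(y)|\le\|f\|\eps^2r^{-3/2}|y-m|^\alpha$, and $m-\widetilde m$ is $O(\sqrt r)$ in $L^2(\Omega)$. Here $N_j=\|f\|\eps^2r^{(\alpha-3)/2}$. So (\ref{size}) holds in both cases.

\textbf{4.b.} Consider case b), and take $c=0$. Then $w$ is $\shf_{u'}$-measurable, and
$$E(q*w^2)(\widetilde m)\le C\,E(p_{5\Lambda^2r}*w^2)(X_{u'}).$$
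It is therefore enough to prove, for $v=u$ and for $v=u'$, that
\begin{equation}\label{size2}
\int E\,w^2(X_v+z)\,ds\le C(1+z^2/r)N_j^2,\qquad z\in\R,
\end{equation}
where the integral is over $\sht_j$ or $\sht_{j+1}$ respectively. For $j\ge0$, this is Lemma \ref{Locc} with $\ell=0$.

For $j<0$, set $g=|f|+\shm(p_\eps*f)$. Then $\|g\|_{L^2}\le C\|f\|$ and $|Q(x,y)|\le2|y-x|(|f(y)|+g(x))$. Hence
$$w^2(X_v+z)\le C\eps\Big(1+\frac{z^2}\eps\Big)\Big(1+\frac{|X_v-X_s|^2}\eps\Big)\big(f^2(X_v+z)+g^2(X_s)\big).$$
For the term containing $f^2$, we apply Lemma \ref{Locc} with $\ell=v-s$, which does not depend on $s$. For the other one, we condition on $\shf_s$ and apply it with $\ell=0$. This gives (\ref{size2}), and Proposition \ref{Pest} is proved.

\textbf{5. End of the proof.} The statement is local in space. Multiplying $F$ in case a), and $f$ in case b), by a smooth cut-off function, we may suppose that $f$ has compact support. Its mollifications $f_n$ then satisfy $\|f-f_n\|\to0$. In case a), this is where the condition $f\in c^\alpha$ is used. In case b), Proposition \ref{Pest} extends to compactly supported $f\in L^2$: for fixed $\eps$, its left-hand side is continuous in $f$, by Lemma \ref{Locc}.

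We have $R_{f_n}=O(|x-y|^3)$, so $E\sup_{t\le T}|S_\eps^{R_{f_n}}(t)|\to0$ as $\eps\to0$. Applying Proposition \ref{Pest} to $f-f_n$, we conclude that $S_\eps^{R_f}\to0$ (ucp).

By (\ref{covdec}), it remains to see that the scheme with kernel $f(x)\cdot(y-x)$ tends to $\int f(X)\cdot dX$. For continuous $f$, this is Lemma \ref{Lsuff}. In case b), apply Lemma \ref{Ldoob} to $f(X_s)\int_s^{s+\eps}\sigma_vdB_v$, and use Lemma \ref{Locc}. We find that this scheme and the It\^o integral are both bounded by $C\|f\|$ in the norm $E\sup_{t\le T}|\cdot|$. The result follows by density. \qed

\section{Proof of Theorem \ref{T4}}\label{S6}

We let the volatility oscillate, with a small delay, at the same spatial frequency as the test function.

\textbf{1. Construction of $X$.} For $n\ge1$, let $I_n=[1-2^{-n},1-2^{-n-1}]$, and let $\ell_n$ be its length. Let $\chi_n:I_n\to[0,1]$ vanish at the endpoints, be equal to $1$ on the middle half, and be affine on the two other quarters. Choose $\eps_n\le\ell_n/8$ so small that $a_n=\omega(\eps_n)$ and $\xi_n=\eps_n^{-1/2}$ satisfy
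\begin{equation}\label{choice}
a_n\le\frac12,\qquad a_n\,\ell_n\,\xi_n^{1-\alpha}\ge n .
\end{equation}
Define $X=\int\sigma\,dB$, with $\sigma>0$, by
$$\sigma_t^2=1+a_n\chi_n(t)\cos(\xi_nX_{t-\eps_n})\quad\textrm{for }t\in I_n,$$
and $\sigma_t=1$ outside these intervals. Because of the delay, the equation is solved by finitely many successive integrations on each $I_n$. The process $\sigma$ is continuous, since $a_n\to0$. For $s,t\in I_n$, the monotonicity assumptions on $\omega$ give
$$\|\sigma_t-\sigma_s\|_{L^p}\le C_p\,\omega(\eps_n)\min\big(1,\sqrt{|t-s|/\eps_n}\big)\le C_p\,\omega(|t-s|).$$
This bound extends to all $s,t$, because $\sigma=1$ at the endpoints of the $I_n$.

Let $I'_n$ be the second quarter of $I_n$, and set
$$A_n(f)=\frac1{\eps_n}\int_{I'_n}\Xi_f(X_s,X_{s+\eps_n})\,ds,\qquad f_n(x)=\frac{\sin(\xi_nx)}{a_n\ell_n\xi_n}.$$

\textbf{2. The variables $A_n(f_n)$ do not tend to $0$ in probability.} We drop the index $n$ from $a,\ell,\xi,\eps$. If $[r,s]\subset I_n$ and $s-r\le\eps$, then $\sigma$ is $\shf_r$-measurable on $[r,s]$. So $X_s-X_r$ is centered Gaussian given $\shf_r$. Let
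$$c_s=\cos(\xi X_s),\qquad\overline c_s=\frac1\eps\int_{s-\eps}^sc_r\,dr .$$
For $s\in I_n'$, the conditional variance of $X_{s+\eps}-X_s$ is $\eps(1+a\overline c_s)$. Set $\beta=1/(\sqrt e-1)$ and
$$Z_s=\big(\sin(\xi X_{s+\eps})-\sin(\xi X_s)\big)(X_{s+\eps}-X_s)+\frac\beta\xi\,(c_{s+\eps}-c_s).$$
Since $\xi^2\eps=1$, a Gaussian computation gives
$$\frac1\eps E(Z_s|\shf_s)=\xi\,c_s\,\varphi(1+a\overline c_s),\qquad\varphi(w)=we^{-w/2}-\beta(1-e^{-w/2}).$$
We have $\varphi(1)=0$ and $\varphi'(1)=\frac12e^{-1/2}(1-\beta)\ne0$.

The second term of $Z_s$ contributes $O(1/\xi)$ to $\frac1\eps\int_{I'_n}Z_sds$, by telescoping. Since $EZ_s^2\le C\eps$, Lemma \ref{Ldoob} shows that $\frac1\eps\int_{I'_n}(Z_s-E(Z_s|\shf_s))ds$ is bounded in $L^2(\Omega)$. As $a\to0$ and $a\ell\xi\to\infty$, we obtain
\begin{equation}\label{main}
A_n(f_n)-\frac{\varphi'(1)}\ell\int_{I'_n}c_s\overline c_s\,ds\longrightarrow0\quad\textrm{in }L^2(\Omega).
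\end{equation}

Let $s\in I_n'$ and $r\in[s-\eps,s]$. Conditioning on $\shf_r$ gives $E(c_sc_r)\ge e^{-3/4}Ec_r^2$. Conditioning on $\shf_{r-\eps}$ gives
$$Ec_r^2=\frac12\big(1+E\cos(2\xi X_r)\big)\ge\frac12(1-e^{-1}).$$
So the variables $\frac1\ell\int_{I_n'}c_s\overline c_sds$ are uniformly bounded, and their expectations stay away from $0$. By (\ref{main}), $A_n(f_n)$ does not tend to $0$ in probability.

\textbf{3. Conclusion.} Let ${\cal E}\subset c^\alpha$ be the closure of the bounded Lipschitz functions for the norm $\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$. It is a Banach space, and each $A_n$ is a continuous linear map from ${\cal E}$ to $L^0(\Omega)$.

Suppose that $[f(X),X]$ exists for all $f\in{\cal E}$. This process is then continuous, and the intervals $I'_n$ shrink to the point $1$. Hence $A_n(f)\to0$ in probability for every $f\in{\cal E}$. By the Banach--Steinhaus theorem, the $A_n$ are equicontinuous. But $f_n\to0$ in ${\cal E}$ by (\ref{choice}), so $A_n(f_n)\to0$ in probability. This contradicts point \textbf{2}. \qed

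\end{document}
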